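# Ideal local rectification of heat flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one impurity can turn a harmonic chain into a thermal diode that is as close to ideal as desired. The impurity has a slightly stiffer on-site potential and a bistable bond with one neighbour. For any two different bath temperatures, the forward flux can be made arbitrarily close to that of the chain without the impurity, while the reverse flux is made arbitrarily small. For a pinned chain with Langevin baths, the rectification factor grows at least exponentially with the barrier of the bond. For an unpinned chain with Rubin baths, the result is independent of the length.

## Introduction

A useful thermal diode has to block heat in one direction without obstructing it in the other. The first chain models [1,2] joined dissimilar nonlinear segments. Pons *et al.* [3] showed numerically that it suffices to change the on-site potential of one atom and its bond with one neighbour. With 20 atoms and $T_h/T_c=4/3$ they found a rectification factor $R=31\%$, at about half the flux of the homogeneous chain. The factor rose to $256\%$ for $T_h/T_c=13$ and, at the original temperatures, fell to $19\%$ for 100 atoms. The effect persisted in a harmonic host. They left open how far $R$ and the forward flux can be increased together.

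Much larger factors have since been simulated. The closest work is Alexander's localized diode [4], in which an oscillator is held by a defect under reverse bias and escapes under forward bias. Other proposals use a ballistic spacer, which removes the size dependence [5], graded rotor lattices [6], or a nonlinear interface [7]. Analytical results cover weak nonlinearity [8] and harmonic systems with temperature-dependent parameters or several baths [9]. Snap-through bistability has been used in a macroscopic diode [10]. To our knowledge, it has not been proved that a local, temperature-independent potential can suppress the reverse flux while preserving the whole forward flux of its host.

Here we prove this, modifying the same two potentials as in [3]. The bond has a conducting well and an insulating well, which feel different effective temperatures. The sign of the bias decides which is colder, and the colder well is occupied almost permanently. Selection of a state by unequal heating is Landauer's blowtorch effect [11]. Cusp barriers go back to Kramers [12], and effective activation temperatures for crossing parabolas with two baths were derived by Craven and Nitzan [13]. We assume no rate theory and work from the equations of motion.

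We first describe the homogeneous chain. We then introduce the impurity, state the result and prove it.

## Homogeneous harmonic chain

With masses, spring constants and $k_B$ equal to one, the Hamiltonian is

$$H=\frac12\sum_i\left[p_i^2+\omega_0^2x_i^2\right]+\frac12\sum_i(x_i-x_{i-1})^2. \tag{1}$$

Let $N\ge4$ be even, $j=N/2+1$ and $r=x_j-x_{j-1}$. The bath temperatures are $T_L,T_R>0$, with difference $\Delta T=T_L-T_R$ and mean $\bar T$. We use two standard settings [14].

* *Langevin chain.* Here $\omega_0>0$, and atoms $1$ and $N$ feel a friction $\gamma>0$ and the corresponding white noises. The initial state is arbitrary.
* *Rubin chain.* Here $\omega_0=0$, and the baths are semi-infinite continuations of the chain, so nothing depends on $N$. The halves $i<j$ and $i\ge j$ start in their own Gibbs states, with an arbitrary overall position for an unpinned half.

If $V(r)$ is the potential of the central bond, the flux $J$ is the long-time average of $-V'(r)\dot x_j$. Should this average have several limit points, $J$ denotes any of them.

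Remove the central bond. A force $Fe^{-i\omega t}$ on the inner atom of either half then displaces it by $Fe^{-i\omega t}/\zeta(\omega)$. Put $\mu=-\operatorname{Im}\zeta/\omega$. By the fluctuation-dissipation theorem, the free motion of that atom has spectral density $2T\mu/|\zeta|^2$.

For the Langevin chain, $\zeta$ is rational, $\zeta(0)>0$ and $\zeta=-\omega^2+O(1)$. Also $\mu=\gamma/|Q|^2$, where $Q(\omega)$ is the dynamical determinant of the other atoms of the half chain. Thus $\mu>0$ on the real axis and $\mu=O(\omega^{-4})$.

For the Rubin chain,

$$\zeta=-\omega^2/2-i\omega\sqrt{1-\omega^2/4}\qquad(|\omega|\le2), \tag{2}$$

while outside the band $\zeta\le-2$ and $\zeta=-\omega^2+O(1)$.

Now join the halves by a spring $k$, and add $\delta x_j^2/2$ to the on-site potential of atom $j$. The Landauer formula [14] gives $J=K(k,\delta)\Delta T$, with

$$K(k,\delta)=\frac1{2\pi}\int_0^\infty\frac{4k^2\omega^2\mu^2\,d\omega}{|\zeta(\zeta+\delta)+k(2\zeta+\delta)|^2}. \tag{3}$$

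The integrand is a transmission coefficient, at most one. By dominated convergence $K$ is continuous, and $K(0,\delta)=0$. The homogeneous chain carries $J_0=K(1,0)(T_h-T_c)$ in either direction. For the Rubin chain $K(1,0)=1/\pi$.

## Impurity-based ideal rectifier

We keep the term $\delta x_j^2/2$, with $\delta>0$ small. The dynamical stiffness that the two halves present to the bond is

$$Z=\frac{\zeta(\zeta+\delta)}{2\zeta+\delta}=\frac Y2-\frac{\delta^2}{8Y},\qquad Y=\zeta+\frac\delta2 .$$

Write $Z_0=Z(0)$. Choose two spring constants as follows:

* for the Langevin chain, $k_A=1$ and $k_B=0$;
* for the Rubin chain, any $0<k_B<k_A<1$.

For $s=A,B$ put $a_s=k_s+Z_0>0$ and $W_s(r)=a_s(r-r_s)^2/2$. The impurity bond is

$$V(r)=W(r)-\tfrac12Z_0r^2,\qquad W=\min(W_A,W_B), \tag{4}$$

$$r_A=0,\qquad r_B=\sqrt{2E}\,\big(a_A^{-1/2}+a_B^{-1/2}\big).$$

The parabolas cross at $b=\sqrt{2E/a_A}$, where $W=E$, and again at a point $b'<-b$. The wells are $I_A=(b',b)$ and $I_B=(b,\infty)$, and $V''=k_s$ in $I_s$. With $d_s=b-r_s$, the distance from $r_s$ to the boundary of $I_s$ is $|d_s|$. At the two cusps, $W'$ means the left derivative. No parameter depends on the temperatures.

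**Theorem.** *There is a $\delta_0>0$, independent of the temperatures, with the following property. Let $0<\delta<\delta_0$ and $T_L\ne T_R$. Almost surely, every solution of the equations of motion satisfies*

$$\begin{aligned}|J-K(k_A,\delta)\Delta T|&\le e^{-\Lambda E+o(E)}&&\text{if }T_L>T_R,\\ |J-K(k_B,\delta)\Delta T|&\le e^{-\Lambda E+o(E)}&&\text{if }T_L<T_R,\end{aligned} \tag{5}$$

*as $E\to\infty$. The term $o(E)$ is nonrandom, and $\Lambda=|\Theta_A^{-1}-\Theta_B^{-1}|>0$, with $\Theta_s$ given by eq. (11).*

Let $J_{L\to R}$ and $J_{R\to L}$ be the absolute fluxes with the hot bath on the left and on the right, and let $R=J_{L\to R}/J_{R\to L}-1$. Take $\delta$ small and, in the Rubin chain, $k_A$ near $1$ and $k_B$ near $0$. The continuity of $K$ then gives the following.

**Corollary.** *For each $\epsilon>0$ one can fix $k_A,k_B,\delta$ so that, for every $T_h>T_c>0$ and all sufficiently large $E$,*

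$$J_{L\to R}\ge(1-\epsilon)J_0,\qquad J_{R\to L}\le\epsilon J_0 .$$

*In the Langevin chain $R\ge e^{\Lambda E-o(E)}$, with $\Lambda$ evaluated at reverse bias. In the Rubin chain the same impurity works for all $N$.*

### Equation for the bond

Rescale displacements by $\sqrt E$. The barrier becomes $1$, and $E$ appears only through the temperatures $T_{L,R}/E$. Eliminating the harmonic halves gives

$$\tfrac12\ddot r+\Gamma*\dot r+W'(r)=\eta(t). \tag{6}$$

The causal kernel $\Gamma$ is defined by $Z=Z_0-\omega^2/2-i\omega\hat\Gamma$. The force $\eta$ is $Z$ applied to the free motion of $r$. It is a stationary Gaussian process with spectral density $2\nu(\omega)T(\omega)/E$, where

$$\nu=\operatorname{Re}\hat\Gamma=\mu\frac{|\zeta+\delta|^2+|\zeta|^2}{4|Y|^2},\qquad T(\omega)=\frac{|\zeta+\delta|^2T_L+|\zeta|^2T_R}{|\zeta+\delta|^2+|\zeta|^2}.$$

The friction $\nu$ vanishes only for the Rubin chain at $|\omega|\ge2$. There $Z\le-(4-2\delta)/(4-\delta)<-k_A$ if $\delta$ is small. Since also $\operatorname{Re}Z\sim-\omega^2/2$ at infinity, both chains satisfy

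$$C_0\nu-k_A-\operatorname{Re}Z\ge c_0(1+\omega^2) \tag{7}$$

for all real $\omega$, with some $C_0,c_0>0$.

Let $G_s$ be the causal response with transform $1/(k_s+Z)$. It has $G_s(0)=0$ and $\dot G_s(0^+)=2$. For $t>0$,

$$|\Gamma|+|G_s|+|\dot G_s|+|\ddot G_s|\le C(1+t)^{-3/2}. \tag{8}$$

Indeed, for the Langevin chain the transforms are rational with poles in the lower half-plane, so the decay is exponential. For the Rubin chain there are no poles on or above the real axis, and each kernel is the Fourier integral over $[-2,2]$ of $\sqrt{4-\omega^2}$ times a smooth function. The same argument and bound apply to the velocity response of atom $j$ in its half chain.

Put $\xi_s=G_s*\eta$ and $h_s=W_s'-W'$. For either choice of $s$, eq. (6) is equivalent to

$$r=r_s+\xi_s+G_s*h_s(r). \tag{9}$$

The function $h_s$ vanishes in $I_s$. Moreover, $h_B$ is bounded, while $h_A$ is nondecreasing, left-continuous and of linear growth.

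Solutions exist despite the cusps. On a short interval of fixed length, $G_A\ge0$ and its integral is small. With the past given, iterate (9) for $s=A$, starting from a large negative constant. The iterates increase and are bounded, and left-continuity makes their limit a solution. Repeating this covers all times. Uniqueness will not be needed.

The motion actually starts at $t=0$. If $r$ is continued smoothly to zero in the past, (6) holds at all times with a modified right side. This is bounded for $t\le0$ and, by (8), almost surely differs from $\eta$ by $o(1)$ as $t\to\infty$. We suppress this transient, since only long-time averages matter and all conditions imposed on $\eta$ below allow a margin.

### Effective temperatures

By the Kramers–Kronig relation,

$$w_s(\omega)=\frac{2a_s}{\pi}\frac{\nu}{|k_s+Z|^2} \tag{10}$$

is a probability density on $\omega>0$. The variance of $\xi_s$ is $\Theta_s/(a_sE)$, where

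$$\Theta_s=\int_0^\infty w_sT(\omega)\,d\omega=\bar T+\beta_s\Delta T,\qquad \beta_s=\frac{\delta a_s}{2\pi}\int_0^\infty\frac{\mu\operatorname{Re}(1/Y)}{|k_s+Z|^2}\,d\omega. \tag{11}$$

Its normalized autocorrelation is $c_s(t)=\Theta_s^{-1}\int_0^\infty w_sT(\omega)\cos\omega t\,d\omega$. Hence $|c_s(t)|<1$ for $t\ne0$, $c_s\to0$ at infinity, and $\ddot c_s(0)<0$.

**Lemma 1.** *For small $\delta>0$, $\beta_B>\beta_A$.*

*Proof.* For the Langevin chain put $g=2/\zeta$ and $g_0=g(0)$. Let $\langle\cdot\rangle_s$ be the average with weight $w_s$ at $\delta=0$, so that $\beta_s/\delta\to\langle\operatorname{Re}g\rangle_s/4$. These weights are

$$w_B=\frac{2\operatorname{Im}g}{\pi g_0\omega},\qquad w_A=\frac{(1+g_0)\,w_B}{|1+g|^2}.$$

The Kramers–Kronig relation for $g^2$ gives $\langle\operatorname{Re}g\rangle_B=g_0/2$. The second weight gives $\langle|1+g|^2\rangle_A=1+g_0$, that is, $\langle\operatorname{Re}g\rangle_A=(g_0-\langle|g|^2\rangle_A)/2$. Therefore

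$$\beta_B-\beta_A=\frac\delta8\langle|g|^2\rangle_A+o(\delta).$$

For the Rubin chain $Z_0=0$, and $Z\to\zeta/2$ uniformly. In the band,

$$\operatorname{Re}\frac1Y=\frac{\delta/2-\omega^2/2}{\delta^2/4+(1-\delta/2)\omega^2}.$$

On $\omega\ge0$, the first term tends to a mass $\pi/2$ at the origin, and the second tends boundedly to $-1/2$. Using the normalization of $w_s$, we get $\beta_s/\delta\to(1/k_s-1)/4$. This is larger for $B$. ∎

Thus $A$ is the colder well exactly when $T_L>T_R$. We call the colder well $f$ (favoured) and the other $u$.

## Selection of the colder well

We show that one particular fluctuation sends the bond to $f$, whatever its history. This fluctuation occurs much more often than any fluctuation able to remove it. The strategy is that of Freidlin and Wentzell [15], but the memory and the cusps require a direct proof. The next three lemmas are deterministic, and their constants do not depend on $E$.

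### Capture after a crossing

Let $x$ solve (6) with $W_u$ in place of $W$. Suppose that $r=x$ up to time $0$ and that $r$ then enters $I_f$. Subtracting the two equations shows that $r=\Phi x$ for as long as $r$ stays in $I_f$, where

$$\Phi x(t)=x(t)+\int_0^tG_f(t-t')\,(W_u'-W_f')(x(t'))\,dt'. \tag{12}$$

Put $x^0=r_u+d_uc_u$.

**Lemma 2.** *For all sufficiently small $\delta$, independently of the temperatures, there is a $\rho_0>0$ with the following property. Suppose that $x(0)=b$, that $\dot x(0)$ points into $I_f$, and that $\|x-x^0\|_{C^2[0,t_1]}\le\rho_0$. Then $\Phi x\in I_f$ on $(0,t_1]$. The constant $\rho_0$ does not depend on $t_1$.*

*Proof.* First let $\delta=0$, with either labelling of the wells. Then $T(\omega)=\bar T$, and (10) gives $c_s(t)=1-a_s\int_0^tG_s$ for $t\ge0$. Hence $r_s+d_sc_s$ is the noiseless motion in the parabola $W_s$ after release from rest at $b$. Subtracting these equations for $f$ and $u$ gives

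$$\Phi x^0=r_f+d_fc_f .$$

On some initial interval, this function has an acceleration directed into $I_f$ and bounded away from zero. After that interval it stays in $I_f$, at a positive distance from the boundary. Both properties survive small changes in $C^2[0,\infty)$.

Now let $\delta\to0$. The densities $w_s$ and $w_sT(\omega)/\Theta_s$ converge at each $\omega>0$, uniformly in the temperatures because $|\Delta T|\le2\bar T$. They are dominated by $C(1+\omega)^{-8}$. Thus $c_s$, $G_s$ and their first two derivatives converge both uniformly and in $L^2(0,\infty)$, and $\int_0^tG_s$ converges uniformly. Since $W_u'-W_f'$ is affine, the Cauchy–Schwarz inequality shows that $\Phi x^0$ converges in $C^2[0,\infty)$. The two properties therefore hold for small $\delta$.

At fixed $\delta$, (8) makes $\Phi$ Lipschitz in $C^2[0,t_1]$, uniformly in $t_1$. So the properties also hold for $\Phi x$. This function starts at $b$ with velocity $\dot x(0)$, which proves the claim. ∎

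### Trapping and settling

Fix a constant $M$. Call a time $t$ *regular* if $|\eta(t-t')|\le M(1+t')^{1/4}$ for all $t'\ge0$.

Use (8), (9) with $s=B$, and the boundedness of $h_B$. At a regular time, $r$, $\dot r$ and $h_s(r)$ obey the same bound on the past with another constant. By (6), $\ddot r$ is bounded at almost all regular times.

If $t$ is regular and $r\in I_s$ during $(t-\ell,t)$, it follows that

$$|r(t)-r_s-\xi_s(t)|\le C\int_\ell^\infty(1+t')^{-5/4}dt'\le C'\ell^{-1/4}. \tag{13}$$

**Lemma 3.** *For each $\ell$ there are $L_0,\tau_0>0$ with the following property. If all times in an interval of length $L_0$ are regular, and $|\eta|\le\tau_0$ there, then $r$ stays in one well throughout some subinterval of length $\ell$.*

*Proof.* We use frequency-domain multipliers, as in absolute stability theory [16]. Take the interval to be $[0,L_0]$, and put $\mathcal E=L_0^{3/4}+\tau_0L_0$.

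Let $v=\chi\dot r$, where $\chi$ is a cutoff with bounded derivative, supported in the interval and equal to one on $[1,L_0-1]$. On $[0,L_0]$, the difference $\Gamma*\dot r-\Gamma*v$ is $O((1+t)^{-1/4})$, apart from a bounded term in the last unit of time. Replacing $\dot r$ by $v$ in the integrals below therefore costs $O(\mathcal E)$.

Multiply (6) by $\dot r$ and integrate. The inertial and potential terms give bounded boundary values. By Plancherel's theorem,

$$\int\nu|\hat v|^2d\omega\le C\mathcal E. \tag{14}$$

Next, $W-W_A$ is concave, so integration by parts gives

$$\int_0^{L_0}W'(r)\ddot r\,dt\ge-C-a_A\int_0^{L_0}\dot r^2dt .$$

To justify this at the cusps, mollify $W$ from the left. This preserves $W''\le a_A$, and the first derivatives converge pointwise and boundedly on the range of $r$.

Multiply (6) by $\ddot r$ and integrate. Using the last inequality and $a_A=k_A+Z_0$, we obtain

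$$\int(-k_A-\operatorname{Re}Z)|\hat v|^2d\omega\le C\mathcal E. \tag{15}$$

Equations (7), (14) and (15) give $\int(v^2+\dot v^2)\,dt\le C\mathcal E$. Since $\Gamma$ is integrable, (6) then gives

$$\int_0^{L_0}\big[\dot r^2+W'(r)^2\big]dt\le C\mathcal E .$$

On some subinterval of length $\ell$ this integral is $O(\ell\mathcal E/L_0)$, which can be made arbitrarily small. Now $|W'(r)|\ge a_B\min_s|r-r_s|$ everywhere, including at the cusps. So on this subinterval $r$ comes close to $r_A$ or $r_B$. Its total variation there is also small, so it stays in that well. ∎

### The switching fluctuation

For small $\kappa>0$ define

$$\varphi(t)=(1+\kappa)\,d_u\,\frac{\langle\eta(t)\xi_u(0)\rangle}{\langle\xi_u(0)^2\rangle}.$$

This function is bounded, independent of $E$, and tends to zero at infinity. It satisfies $G_u*\varphi=(1+\kappa)d_uc_u$.

**Lemma 4.** *For each small $\kappa$ and each $M$ there are $L,\tau>0$ with the following property. Let $t_1\ge L$, and suppose that*

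1. *all times in $[-L,t_1]$ are regular, and $|\xi_f|\le(1-\kappa)|d_f|$ there;*
2. *$|\eta-\varphi|\le\tau$ on $[-L,L]$.*

*Then $r(t_1)\in I_f$.*

*Proof.* Choose $\ell$ so that the bound in (13) is less than $\kappa|d_f|$. Once $r$ has spent an interval of length $\ell$ in $I_f$, condition 1 excludes a first exit up to $t_1$. It is enough to produce such an interval.

For small $\kappa$, the path $x^\kappa=r_u+(1+\kappa)d_uc_u$ first leaves $I_u$ through $b$. It does so with nonzero velocity, at a time $t_\kappa\in(-1,0)$ that tends to zero with $\kappa$. We may thus assume that $x^\kappa(t_\kappa+\cdot)$ is within $\rho_0/2$ of $x^0$ in $C^2[0,\infty)$.

By transversality there is a $\rho>0$ such that the following holds for every $t_0\le-1$. Any path within $\rho$ of $x^\kappa$ in $C^2[t_0,\ell]$ first leaves $I_u$ at a time $t_*<0$. With its time origin moved to $t_*$, it meets the hypotheses of Lemma 2 on $[0,\ell]$.

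Take $\ell'\ge\ell$ large, and obtain $L_0,\tau_0$ from Lemma 3 for this length. Choose $L_1\ge1$ such that $|\varphi|\le\tau_0/2$ before time $-L_1$. Take $\tau\le\tau_0/2$ and $L>L_0+L_1+\ell$. Then $r$ spends an interval $[t_0-\ell',t_0]\subset[-L_1-L_0,-L_1]$ in one well. If that well is $f$, we are done.

Otherwise, set

$$x=r_u+\xi_u+G_u*\big[h_u(r)\,1_{t<t_0-\ell'}\big].$$

This path equals $r$ until the next exit from $I_u$, and it continues to solve the linear equation of well $u$ afterwards. By (8), regularity and condition 2,

$$\|x-x^\kappa\|_{C^2[t_0,\ell]}\le C\big[\ell'^{-1/4}+\tau+(L-L_0-L_1)^{-1/4}\big].$$

Choosing first $\ell'$, and then $\tau$ and $L$, makes this less than $\rho$. Hence $r$ enters $I_f$ at $t_*$. By (12) and Lemma 2, it remains there for a time $\ell$. ∎

### Occupation of the wells

We use the Borell–TIS inequality [17]. If a centred Gaussian process $X$ is almost surely bounded and has variance at most $\sigma^2$, then $m=\langle\sup X\rangle$ is finite and

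$$\Pr(\sup|X|>y)\le2e^{-(y-m)^2/2\sigma^2}\qquad(y>m).$$

All our Gaussian processes scale as $E^{-1/2}$, and $a_sd_s^2=2$. The bound on $\xi_f$ in condition 1 therefore fails in a given unit interval with probability at most

$$P_-=\exp\big[-E(1-\kappa)^2/\Theta_f+o(E)\big].$$

Apply the inequality also to the almost surely bounded process $\eta(t-t')/(1+t')^{1/4}$, with $0\le t\le1$ and $t'\ge0$. We can then fix $M$ so large that a unit interval contains an irregular time with probability at most $P_-$. This fixes $L$ and $\tau$.

For condition 2, Gaussian regression gives

$$\eta=\frac{\xi_u(0)}{(1+\kappa)d_u}\,\varphi+\eta^\perp .$$

The remainder $\eta^\perp$ is independent of $\xi_u(0)$. As $E\to\infty$, its supremum on $[-L,L]$ tends to zero in probability. Requiring the coefficient of $\varphi$ to be close to one shows that $|\eta-\varphi|\le\tau/4$ on $[-L,L]$ with probability at least

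$$P_+=\exp\big[-E(1+\kappa)^2/\Theta_u-o(E)\big].$$

Since $\Theta_f<\Theta_u$, the ratio $P_-/P_+$ is exponentially small for small $\kappa$.

We next need independent attempts. The spectral density of $\eta$ has a finite second moment. On a possibly enlarged probability space, $\eta$ is therefore a moving average of white noise with a kernel in the Sobolev space $H^1$. A smooth cutoff of that kernel gives $\eta=\eta_1+\eta_2$, where $\eta_1$ has a finite range of dependence. Choose the cutoff, independently of $E$, so wide that $|\eta_2|$ exceeds $\tau/4$ in a unit interval with probability at most $P_-$. For large $E$, the event $|\eta_1-\varphi|\le\tau/2$ on $[-L,L]$ then has probability at least $P_+/2$.

Consider a window $[t-D,t]$ with $D=e^{\kappa E}/P_+$. It contains at least a fixed multiple of $D$ independent translates of this event. For large $E$, the probability that none occurs is at most $\exp(-e^{\kappa E/2})$. The probability that condition 1, or the bound on $\eta_2$, fails somewhere in the window is at most $CDP_-$. Outside these exceptional events, Lemma 4 gives $r(t)\in I_f$.

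The exceptional events depend only on the noise, which is stationary and ergodic. By the ergodic theorem, the upper limit $q$ of the fraction of time spent outside $I_f$ is almost surely at most $CDP_-+\exp(-e^{\kappa E/2})$. As $\kappa$ can be taken arbitrarily small,

$$q\le e^{-\Lambda E+o(E)}. \tag{16}$$

### The flux

Let $\|\cdot\|_n$ be the upper limit of the time-averaged $L^n$ norm. By (9) with $s=B$, the quantities $r$, $h_f(r)$ and $V'(r)$ have all such norms bounded uniformly in $E\ge1$, for each finite $n$. So does $\dot x_j$, which is a Gaussian term plus an integrable kernel applied to the bond force.

Compare the chain with the linear chain whose bond is $W_f-Z_0r^2/2$, driven by the same noise. A constant force only shifts equilibrium positions, so the linear chain carries the rescaled flux $K(k_f,\delta)\Delta T/E$.

By (9), the bond forces of the two chains differ by $h_f(r)-k_fG_f*h_f(r)$. Their velocities $\dot x_j$ differ by an integrable kernel applied to this difference. Also, $h_f(r)$ vanishes while $r\in I_f$. Undoing the rescaling and using Hölder's inequality twice gives, for every $\alpha>1$,

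$$|J-K(k_f,\delta)\Delta T|\le C_\alpha E\,\|h_f(r)\|_\alpha\le C'_\alpha E\,q^{1/\alpha^2}.$$

Insert (16) and let $\alpha\downarrow1$. Lemma 1 identifies $f$, and (5) follows. ∎

## Discussion

For a harmonic host, a large rectification factor costs essentially no forward flux. The pair $(J_{L\to R}/J_0,\,J_{R\to L}/J_0)$ can approach $(1,0)$, which removes the compromise raised in [3]. Only one bond is nonlinear, the structural asymmetry $\delta$ can be arbitrarily weak, and any nonzero bias suffices. Because the rescaled dynamics depends only on $T_{L,R}/E$, the theorem also describes a fixed impurity at low temperature.

The price is speed. The bound is useful only when $\Lambda E\gg1$, and $\Lambda$ is of order $\delta|\Delta T|/\bar T^2$. Switching is activated, and the waiting time used in the proof is about $e^{E/\Theta_u}$. The diode is therefore suited to steady biases.

The proof uses a cusp barrier and wells of equal depth. It does not cover rounded barriers, or the Morse host and Nosé–Hoover baths simulated in [3]. For Langevin baths the result holds at every even $N\ge4$, but the parameters may depend on $N$. Independence of the length is proved for the unpinned Rubin chain. An infinite pinned chain has a low-frequency gap in which (7) fails, and treating it would require control of localized nonlinear oscillations.
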